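\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hs}{\mathcal{H}^1}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\let\div\relax \DeclareMathOperator{\div}{div}

\begin{document}

\title[Convergence for the Landau-de Gennes energy]{Smooth convergence of minimizers and critical points of the Landau-de Gennes energy with general elastic constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Hong replaced the cubic $L_4$-term of the Landau-de Gennes energy by a quartic term and proved that minimizers of the new energy converge in $W^{1,2}$ to an Oseen-Frank minimizer. They asked whether this convergence can be improved, and whether critical points with bounded energy converge to solutions of the Oseen-Frank system. For every coercive quartic elastic density, we prove that minimizers converge smoothly outside the singular set of the limit. We then show that uniformly bounded continuous critical points with bounded energy converge, up to a subsequence, to a weak solution of the Oseen-Frank system, and that they do so smoothly outside a closed rectifiable set of finite length. When $L_4=0$, this holds for all weak solutions with bounded energy. The main step is a small energy estimate for non-minimizing solutions in three dimensions which requires no monotonicity formula.
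\end{abstract}

\maketitle

\section{Introduction}

A nematic liquid crystal flows like a liquid, while its molecules keep a preferred orientation. Let the material fill a bounded domain $\Omega\subset\R^3$. The Oseen-Frank theory describes the orientation by a director $u:\Omega\to S^2$ with energy density
\begin{align}\label{OF}
W_{OF}(u,\na u)={}&\frac{k_1}2(\div u)^2+\frac{k_2}2(u\cdot\curl u)^2+\frac{k_3}2|u\times\curl u|^2\\
&+\frac{k_2+k_4}2\big(\tr(\na u)^2-(\div u)^2\big).\nonumber
\end{align}
For $k_1,k_2,k_3>0$, Hardt, Kinderlehrer and Lin \cite{HKL} proved existence and partial regularity of minimizers.

The Landau-de Gennes theory uses instead a tensor $Q$ in the space $S_0$ of symmetric traceless $3\times3$ matrices. Its elastic and bulk densities are
\begin{align*}
f_E&=\frac{L_1}2|\na Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}+\frac{L_4}2Q_{lk}\p_lQ_{ij}\p_kQ_{ij},\\
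f_B&=-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4[\tr(Q^2)]^2,\qquad a,b,c>0.
\end{align*}
The function $f:=f_B-\min_{S_0}f_B$ vanishes exactly on
\[
S_*:=\Big\{s_+\big(u\otimes u-\tfrac13I\big):u\in S^2\Big\},\qquad s_+:=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]
On $S_*$ the density $f_E$ takes the form \eqref{OF}, with $k_3-k_1=2s_+^3L_4$. Thus $L_4\ne0$ is needed to distinguish splay from bend. However, Ball and Majumdar \cite{BM} showed that the energy is then unbounded from below. Golovaty, Novack and Sternberg \cite{GNS} restored coercivity by using quartic terms. Feng and Hong \cite{FH,FH2} introduced the density
\begin{align}\label{fE1}
f_{E,1}:={}&\frac{\tilde L_1}2|\na Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}\\
&+\frac{3L_4}{2s_+}Q_{ln}Q_{kn}\p_lQ_{ij}\p_kQ_{ij},\qquad \tilde L_1:=L_1-\frac{2s_+}3L_4,\nonumber
\end{align}
which agrees with $f_E$ on $S_*$.

We treat these models together. Let $W(Q,p)=\frac12A(Q)[p,p]$, where $A(Q)$ is a symmetric bilinear form on $(S_0)^3$ depending smoothly on $Q\in S_0$. Unless $W$ is specified, we always assume that
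\begin{equation}\tag{W0}\label{W0}
W(Q,p)\ge\lambda|p|^2\quad\text{for some }\lambda>0.
\end{equation}
For $L>0$ we set
\[
e_L(Q):=W(Q,\na Q)+\frac1Lf(Q),\qquad E_L(Q;U):=\int_Ue_L(Q)\,dx,
\]
and $E(Q;U):=\int_UW(Q,\na Q)\,dx$. Given $Q_0\in W^{1,2}(\Omega;S_*)$, the notation $W^{1,2}_{Q_0}$ means that $Q-Q_0\in W^{1,2}_0$.

The main theorem of \cite{FH} concerns $W=f_{E,1}$ with $L_2\ge0$, $L_4\ge0$ and $\tilde L_1>|L_3|$. It states that minimizers $Q_L$ of $E_L$ exist and converge strongly in $W^{1,2}$, as $L\to0$, to a partially regular minimizer $Q_*$ of $E$ among $S_*$-valued maps. More is known when $L_2=L_3=L_4=0$, where a monotonicity formula is available. Majumdar and Zarnescu \cite{MZ} proved uniform convergence away from the singular set of $Q_*$, Nguyen and Zarnescu \cite{NZ} proved smooth convergence there, and Fu, Wang and Wang \cite{FWW} obtained sharp estimates across the singular set. For $L_4=0$ and general $L_2,L_3$, Contreras and Lamy \cite{CL} proved uniform convergence away from the singular set. The case $L_4\ne0$ is posed as a question in \cite[Remark 2]{FH}. In \cite[Theorem 3]{FH2}, smooth convergence is derived under the hypotheses that $Q_L$ is smooth and converges uniformly.

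Our first result needs neither hypothesis, and no bound on $|Q_L|$. We assume only that, for some $\Lambda>0$,
\begin{equation}\tag{W1}\label{W1}
W(Q,p)\le\Lambda(1+|Q|^2)|p|^2,\qquad W(tQ,p)\le\Lambda W(Q,p)\quad(0\le t\le1).
\end{equation}
Every quartic density satisfying \eqref{W0} has this property, where quartic means that $A$ is a polynomial of degree at most two. Indeed, $t\mapsto W(tQ,p)$ is then a nonnegative polynomial of degree at most two, hence convex.

\begin{theorem}\label{T1}
Assume \eqref{W0} and \eqref{W1}, and let $Q_0\in W^{1,2}(\Omega;S_*)$. For each $L>0$, the energy $E_L$ has a minimizer in $W^{1,2}_{Q_0}(\Omega;S_0)$. As $L\to0$, any minimizers $Q_L$ converge, up to a subsequence, strongly in $W^{1,2}$ to a minimizer $Q_*$ of $E$ in $W^{1,2}_{Q_0}(\Omega;S_*)$. The singular set $\Sigma_*$ of $Q_*$ satisfies $\Hs(\Sigma_*)=0$. For each open $U\Subset\Omega\setminus\Sigma_*$, the map $Q_L$ is smooth near $\overline U$ for small $L$, and
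\begin{equation}\label{conv}
Q_L\to Q_*\ \text{ in }C^k(\overline U)\text{ for all }k,\qquad \sup_U\dist(Q_L,S_*)\le C(U)L.
\end{equation}
\end{theorem}

\begin{cor}\label{C1}
{\rm(i)} The conclusions of Theorem \ref{T1} hold for $W=f_{E,1}$ if
\begin{equation}\label{range}
L_4\ge0,\qquad \tilde L_1>0,\qquad 3\tilde L_1+2(L_2+L_3)>0.
\end{equation}
If one of these three quantities is negative, then $E_L$ is unbounded from below on $W^{1,2}_{Q_0}(\Omega;S_0)$ for every $L>0$.

{\rm(ii)} For all $k_1,k_2,k_3>0$ and $k_4\in\R$, there is a frame-indifferent quartic density which equals \eqref{OF} on $S_*$ and for which the conclusions of Theorem \ref{T1} hold.
\end{cor}

\begin{remark}
The coercivity conditions in \cite[Remark 1]{FH} and \cite[Theorem 1]{FH2} are written with $L_1-s_+L_4/6$ in place of $\tilde L_1$. Part (i) shows that $\tilde L_1\ge0$ is necessary.
\end{remark}

Next we consider critical points of $E_L$, that is, weak solutions of
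\begin{equation}\label{EL}
-\p_kW_{p_k}(Q,\na Q)+W_Q(Q,\na Q)+\frac1LDf(Q)=0,
\end{equation}
where derivatives in $Q$ and $p$ are taken within $S_0$. Let $\Pi(Q)$ be the orthogonal projection of $S_0$ onto $T_QS_*$. A map $Q\in W^{1,2}(\Omega;S_*)$ is a weak solution of the Oseen-Frank system if
\begin{equation}\label{OFS}
\int_\Omega W_{p_k}(Q,\na Q)\cdot\p_k\big(\Pi(Q)\varphi\big)+W_Q(Q,\na Q)\cdot\Pi(Q)\varphi\,dx=0
\end{equation}
for all $\varphi\in C_0^\infty(\Omega;S_0)$. This is the weak form of the limiting system in \cite{FH}.

For the Ginzburg-Landau approximation of harmonic maps, weak limits of solutions with bounded energy are weakly harmonic. The proofs use a conservation law \cite{Chen} or a monotonicity formula \cite{CS}, and neither is available for general elastic constants. Feng and Hong asked whether weak limits of solutions of \eqref{EL} nevertheless solve \eqref{OFS}. They proved this under the additional assumptions that the convergence is strong in $W^{1,2}$ and that $L^{-1}\int_\Omega f(Q_L)\to0$; see \cite[Theorem 3]{FH} and \cite[Theorem 2]{FH2}. The small energy estimate of \cite{CL} does not apply, since it relies on minimality.

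We prove such an estimate without minimality, under the condition
\begin{equation}\tag{W2}\label{W2}
\text{$A$ and each of its derivatives are bounded on $S_0$.}
\end{equation}
This holds when $L_4=0$. It also holds when a smooth density is cut off for large $|Q|$, as is done for critical points in \cite{FH}.

\begin{theorem}\label{T2}
Assume \eqref{W0} and \eqref{W2}. There is $\delta>0$, depending only on $W,a,b,c$, such that for every $L>0$ and every smooth solution $Q$ of \eqref{EL} in a neighborhood of $\overline B_r(x)$,
\[
\frac1r\int_{B_r(x)}e_L(Q)\le\delta\quad\Longrightarrow\quad r^2e_L(Q)(x)<1.
\]
\end{theorem}

\begin{theorem}\label{T3}
Assume \eqref{W0}. For a sequence $L\to0$, let $Q_L$ be continuous weak solutions of \eqref{EL} in $\Omega$ with $\sup_LE_L(Q_L;\Omega)<\infty$. Suppose that either \eqref{W2} holds or $\sup_L\|Q_L\|_{L^\infty}<\infty$. Then, up to a subsequence:

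{\rm(i)} $Q_L$ converges weakly in $W^{1,2}$ to a weak solution $Q_*\in W^{1,2}(\Omega;S_*)$ of the Oseen-Frank system \eqref{OFS};

{\rm(ii)} there is a relatively closed, countably $1$-rectifiable set $\Sigma\subset\Omega$ with $\Hs(\Sigma)<\infty$ such that \eqref{conv} holds for each open $U\Subset\Omega\setminus\Sigma$;

{\rm(iii)} $e_L(Q_L)\,dx\rightharpoonup W(Q_*,\na Q_*)\,dx+\Theta\,\Hs\res\Sigma$ as Radon measures in $\Omega$, where the function $\Theta$ is bounded below by a positive constant.
\end{theorem}

Parts (ii) and (iii) correspond to results of Lin \cite{Lin} and Lin and Wang \cite{LW} for the Dirichlet energy.

\begin{remark}
When $L_4=0$, the system \eqref{EL} is semilinear with a cubic nonlinearity, so every $W^{1,2}$ solution is smooth. For the coercive energy with three elastic constants, Theorem \ref{T3} therefore answers the question of Feng and Hong with no assumption beyond bounded energy. When $L_4\ne0$, we do not know whether continuity can be dropped in Theorem \ref{T3}, or whether the $L^\infty$ bound can be dropped for \eqref{fE1} without a cut-off. All our regularity statements are interior ones.
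\end{remark}

The proof of Theorem \ref{T1} follows the blow-up method of \cite{HKL} and Luckhaus \cite{Lu}, which was adapted to penalized energies with constant coefficients in \cite{CL}. We add a truncation that handles the unbounded coefficients.

Theorem \ref{T2} requires a different idea. Among the balls where its conclusion fails, we choose one with the least scaled energy. After normalization, the energy concentrates on a set that crosses almost every concentric sphere exactly twice, each crossing carrying energy $1/2$ per unit length. We blow up one crossing a second time, at the smallest scale seen on a suitable sphere. The new concentration set avoids a plane, so it must turn back, and this costs energy at least $1$ per unit height. The maximal inequality allows us to choose the sphere so that strictly less energy is available.

The paper is organized as follows. Section 2 contains estimates that are uniform in $L$. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section 3, Theorem \ref{T2} in Section 4, and Theorem \ref{T3} in Section 5.

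\section{Uniform estimates and the linearized system}

We identify $S_0$ with $\R^5$ and write $D$ for derivatives in the target variable. If $Q$ solves \eqref{EL}, or minimizes $E_L$, then $Q(x_0+r\,\cdot)$ has the same property with parameter $L/r^2$, and its energy density is $r^2e_L(Q)(x_0+r\,\cdot)$.

We use the classical fact that continuous $W^{1,2}$ solutions of strongly elliptic systems with smooth coefficients and quadratic growth, such as \eqref{EL}, are smooth \cite[Chapter VI]{Gi}. If a solution satisfies $|Q|\le M$, we may replace $W$ by
\begin{equation}\label{cut}
\eta(Q)W(Q,p)+(1-\eta(Q))\lambda|p|^2,
\end{equation}
where $\eta\in C_0^\infty(S_0;[0,1])$ equals $1$ for $|Q|\le M+1$. This density satisfies \eqref{W0} and \eqref{W2}.

The stress tensor of a smooth solution is $T_{ij}:=e_L(Q)\delta_{ij}-\p_iQ\cdot W_{p_j}(Q,\na Q)$. Multiplying \eqref{EL} by $\p_iQ$ gives $\p_jT_{ij}=0$, and $\tr T=W+3f/L$. Hence, under \eqref{W2}, there is $C_0=C_0(W)$ such that
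\begin{equation}\label{stress}
\div T=0,\qquad \tr T\ge e_L(Q),\qquad |T|\le C_0e_L(Q).
\end{equation}

Let $P$ be the orthogonal projection of $\R^5$ onto its last three coordinates.

\begin{lemma}\label{bulk}
{\rm(i)} Near each $q\in S_*$ there is a smooth chart $\Phi$ of $S_0$ with $\Phi(q)=0$ and $f=\frac12|P\Phi|^2$.

{\rm(ii)} On $\{\dist(\cdot,S_*)\ge\sigma\}$, $\sigma>0$, we have $f\ge C(\sigma)^{-1}(1+|Q|^4)$ and $|D^kf|\le C(k,\sigma)f$.

In particular, $\dist(Q,S_*)^2\le Cf(Q)$ on $S_0$.
\end{lemma}

\begin{proof}
Let $q=s_+(u\otimes u-\frac13I)$. Since $2cs_+^2=bs_++3a$,
\[
D^2f(q)[\xi,\xi]=\tfrac13bs_+|\xi|^2-2b\tr(q\xi^2)+2c(q\cdot\xi)^2.
\]
This form has eigenvalue $0$ on $T_qS_*$, eigenvalue $bs_+$ on $\{\xi:\xi u=0\}$, and eigenvalue $2a+bs_+/3$ on $\R q$. So it is positive definite in the normal directions, and (i) is the Morse-Bott lemma \cite{BH}. Part (ii) holds because $f$ is a quartic polynomial with leading term $c|Q|^4/4$ and is positive outside $S_*$.
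\end{proof}

The next lemma is a quantitative counterpart of the higher order estimates in \cite{NZ,FH2}.

\begin{lemma}\label{reg}
Assume \eqref{W2}. Let $L>0$, let $Q$ be a smooth solution of \eqref{EL} in $B_1$ with $e_L(Q)\le K$, and set $m=E_L(Q;B_1)$. Then in $B_{1/2}$,
\[
|\na^kQ|^2\le C(k,K)\,m\quad(k\ge1),\qquad f(Q)\le C(K)\min\{L,L^2\}\,m.
\]
In particular, $e_L(Q)\le C(K)m$ in $B_{1/2}$.
\end{lemma}

\begin{proof}
Choose finitely many charts from Lemma \ref{bulk} and $\sigma>0$ so that each ball of radius $3\sigma$ centered on $S_*$ lies in one of them, with uniform bounds. Since $|\na Q|^2\le K/\lambda$, it suffices to work in a ball $B$ of fixed radius on which $Q$ oscillates by at most $\sigma$. There are two cases.

In the first case, $Q(B)$ lies within distance $2\sigma$ of a point of $S_*$. We put $w=\Phi(Q)$, $P'=P$ and $h=0$. In the second case, $\dist(Q,S_*)\ge\sigma$ on $B$, and we put $w=Q$, $P'=0$ and $h=f/L$. In both cases
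\[
e_L(Q)=\tfrac12\tilde A(w)[\na w,\na w]+\frac1{2L}|P'w|^2+h(w),
\]
where $\tilde A$ is uniformly positive with bounded derivatives, and $|D^kh(w)|\le C_kh(w)\le C_kK$. The equation becomes
\begin{equation}\label{chartEL}
-\div(\tilde A(w)\na w)+\tfrac12D\tilde A(w)[\na w,\na w]+\frac1LP'w+Dh(w)=0.
\end{equation}

Let $B''\Subset B'\subset B$ be concentric balls and $\eta$ a cut-off function between them. Apply $\p^\gamma$ to \eqref{chartEL}, with $|\gamma|=k\ge1$, and test with $\eta^2\p^\gamma w$. In the second term, move one derivative onto the test function. The third term has a good sign, and Young's inequality gives
\[
\int_{B''}|\na^{k+1}w|^2+\frac1L|P'\na^kw|^2\le C\int_{B'}R_k^2.
\]
Here $R_k$ is a finite sum of products $|\na^{j_1}w|\cdots|\na^{j_l}w|$ with $j_i\ge1$ and $\sum_i(j_i-1)\le k-1$. Since $\na w$ is bounded, the Gagliardo-Nirenberg inequalities give $\|R_k\|_{L^2(B')}\le C\|\na w\|_{W^{k-1,2}(B')}$. By induction and Sobolev embedding, on smaller balls,
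\[
\|\na w\|_{C^k}^2+L^{-1}\|P'w\|_{C^k}^2\le C(k,K)m.
\]
This bounds the derivatives of $Q$.

In the first case we have obtained $f(Q)\le CLm$. Equation \eqref{chartEL} also gives $|Pw|\le CL\sqrt m$, so $f(Q)\le CL^2m$. In the second case $|\na\log f(Q)|\le C$, so $f(Q)$ is comparable to its mean over $B$, and $f(Q)\le CLm$. Moreover $L\ge f(Q)/K\ge C^{-1}$, which gives the other bound.
\end{proof}

We now linearize along sequences with vanishing energy. The parameters $L_n>0$ are arbitrary. We write $e_n=e_{L_n}(Q_n)$, and $T_n$ for the stress tensor. A minimizer in a ball is a map of finite energy which minimizes for its own boundary values.

\begin{lemma}\label{lin}
Let $U$ be a ball, $0<m_n\to0$ and $E_{L_n}(Q_n;U)\le Cm_n$. Let $\bar Q_n$ be the mean of $Q_n$ over $U$. Assume one of the following:

{\rm(a)} \eqref{W2} holds and each $Q_n$ is a smooth solution of \eqref{EL};

{\rm(b)} each $Q_n$ is a minimizer in $U$, and $\bar Q_n$ is bounded.

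\noindent Then, up to a subsequence, $v_n:=(Q_n-\bar Q_n)/\sqrt{m_n}$ converges weakly in $W^{1,2}(U)$ to a map $v\in C^\infty(U)$, and the following hold.

{\rm(i)} Given $x_0\in U$, there are $q_n\in S_0$ with $(q_n-\bar Q_n)/\sqrt{m_n}\to v(x_0)$ and $f(q_n)\le CL_nm_n$.

{\rm(ii)} In case {\rm(a)}, there are a function $g$ and a divergence-free matrix field $T^0$, both smooth in all of $U$, such that $e_n/m_n\to g$ and $T_n/m_n\to T^0$ locally uniformly in every open set where the $e_n$ are uniformly bounded.
\end{lemma}

\begin{proof}
We may assume that $v_n\rightharpoonup v$. Let $Y$ be a smooth matrix field with compact support in $S_0$, and let $\varphi\in C_0^\infty(U;\R^5)$. The first variation of the energy in the direction $Y(Q_n)\varphi$ exists and vanishes. In case (b), this is because the variation changes $Q_n$ only where $Q_n$ lies in a compact set. After passing to a subsequence, one of two cases occurs.

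\emph{Case 1: $\bar Q_n\to q\in S_*$.} Multiply the chart at $q$ by a cut-off function equal to $1$ near $q$. This gives $\Phi\in C_0^\infty(S_0;\R^5)$ with $|P\Phi|^2\le2f$ everywhere. Let $w_n=\Phi(Q_n)$, let $\bar w_n$ be its mean, and set
\[
y_n=\frac{w_n-\bar w_n}{\sqrt{m_n}},\qquad \zeta_n=\frac{P\bar w_n}{\sqrt{L_nm_n}}.
\]
Since $\|Q_n-\bar Q_n\|_{L^4}^2=O(m_n)$, Taylor's formula gives $\bar w_n=\Phi(\bar Q_n)+O(m_n)$ and $y_n\rightharpoonup y:=D\Phi(q)v$. The bound on the bulk energy gives
\begin{equation}\label{zeta}
|\zeta_n|+L_n^{-1/2}\|Py_n\|_{L^2}\le C.
\end{equation}
Take $Y=\chi(D\Phi)^{-1}$, where $\chi=1$ near $q$ and $\chi$ is supported where the chart was not modified. The terms quadratic in $\na Q_n$ are $O(m_n)$. Dividing by $\sqrt{m_n}$, we find
\[
\int_U\chi(Q_n)\Big(\tilde A(w_n)[\na y_n,\na\varphi]+L_n^{-1/2}\big(\zeta_n+L_n^{-1/2}Py_n\big)\cdot P\varphi\Big)=O(\sqrt{m_n}).
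\]
If $L_n\to0$, then $Py=0$ by \eqref{zeta}; we set $V=\ker P$ and $h_0=0$. Otherwise we may assume that $L_n^{-1/2}\to\beta\in[0,\infty)$ and $\zeta_n\to\zeta$; we set $V=\R^5$ and $h_0(y)=\frac12|\zeta+\beta Py|^2$. Let $A_0=\tilde A(0)$. Taking $\varphi$ with values in $V$ and passing to the limit, we see that $y$ is a critical point of
\begin{equation}\label{linE}
\int_U\tfrac12A_0[\na y,\na y]+h_0(y)
\end{equation}
among $V$-valued maps. Its equation is linear and strongly elliptic with constant coefficients, so $y$ and $v$ are smooth. The points $q_n=\Phi^{-1}(\bar w_n+\sqrt{m_n}\,y(x_0))$ satisfy (i), because
\[
\frac{f(q_n)}{L_nm_n}=\tfrac12\big|\zeta_n+L_n^{-1/2}Py(x_0)\big|^2
\]
is bounded in both alternatives.

\emph{Case 2: $\dist(\bar Q_n,S_*)\ge2\sigma>0$.} We may assume that $A(\bar Q_n)\to A_0$. On $\{|Q-\bar Q_n|\le\sigma\}$ we have $|D\log f|\le C$. For large $n$, the map $Q_n$ takes values in this set on at least half of $U$. Hence $f(\bar Q_n)/(L_nm_n)$ is bounded, and we may assume that it converges to a constant $h_0$. Test with $\chi(Q_n-\bar Q_n)\varphi$, where $\chi=1$ near $0$ and $\chi$ is supported in the ball of radius $\sigma$. The bulk term is $O(m_n)$, since $|Df|\le Cf$ there. Thus $y:=v$ is a smooth critical point of \eqref{linE} with $V=\R^5$. The points $q_n=\bar Q_n+\sqrt{m_n}\,v(x_0)$ satisfy (i).

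For (ii), let $g$ be the integrand in \eqref{linE} and $T^0_{ij}=g\delta_{ij}-\p_iy\cdot(A_0\na y)_j$. Since $\p_iy\in V$, the equation for $y$ gives $\div T^0=0$ in $U$. In an open set where the $e_n$ are uniformly bounded, Lemma \ref{reg} gives $v_n\to v$ in $C^1_{loc}$. In particular $Q_n-\bar Q_n\to0$ locally uniformly there, and in Case 1 also $y_n\to y$ in $C^1_{loc}$. So the gradient terms converge. Moreover $f(Q_n)/(L_nm_n)\to h_0(y)$ locally uniformly. If $L_n\to0$ in Case 1, this follows from the bound $f(Q_n)\le CL_n^2m_n$ of Lemma \ref{reg}. In the other cases it follows from the definition of $h_0$.
\end{proof}

\section{Proof of Theorem 1 and the range of elastic constants}

In this section we assume \eqref{W0} and \eqref{W1}. The first lemma extends the argument of \cite{FH} to this class.

\begin{lemma}\label{strong}
Minimizers $Q_L$ exist. Up to a subsequence, they converge strongly in $W^{1,2}$ to a minimizer $Q_*$ of $E$ in $W^{1,2}_{Q_0}(\Omega;S_*)$, and $e_L(Q_L)\to W(Q_*,\na Q_*)$ in $L^1(\Omega)$.
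\end{lemma}

\begin{proof}
Suppose that $Q_j\rightharpoonup Q$ in $W^{1,2}_{Q_0}$ with $E(Q_j;\Omega)$ bounded. The matrix $A^{1/2}$ is continuous and has at most linear growth, so $A(Q_j)^{1/2}\to A(Q)^{1/2}$ in $L^2$. Therefore $A(Q_j)^{1/2}\na Q_j\rightharpoonup A(Q)^{1/2}\na Q$ in $L^2$. Thus $E$ is lower semicontinuous, and the direct method gives $Q_L$.

For every $Q\in W^{1,2}_{Q_0}(\Omega;S_*)$ we have $E_L(Q_L;\Omega)\le E(Q;\Omega)$. Hence a weak limit $Q_*$ takes values in $S_*$ and minimizes $E$. Taking $Q=Q_*$ shows that $E(Q_L;\Omega)\to E(Q_*;\Omega)$ and $L^{-1}\int_\Omega f(Q_L)\to0$. Consequently $A(Q_L)^{1/2}\na Q_L$ converges strongly in $L^2$. Multiplying by the bounded matrices $A(Q_L)^{-1/2}$, which converge in measure, gives the strong convergence of $\na Q_L$.
\end{proof}

Write $\theta(x,r)=r^{-1}E_L(Q;B_r(x))$, and let $Q_{x,r}$ be the mean of $Q$ over $B_r(x)$.

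\begin{lemma}\label{decay}
For each $M_0$ there are $\delta_1,\tau_0>0$ with the following property. If $L>0$, $Q$ is a minimizer in $B_r(x)$, $|Q_{x,r}|\le M_0$ and $\theta(x,r)\le\delta_1$, then
\[
\theta(x,\tau r)\le\tau\,\theta(x,r)\quad\text{for some }\tau\in[\tau_0,1/2].
\]
\end{lemma}

\begin{proof}
Otherwise, after rescaling, there are minimizers $Q_n$ in $B_1$ with bounded means and energies $m_n\to0$ such that $\mu_n:=m_n^{-1}e_n\,dx$ satisfies
\begin{equation}\label{nodecay}
\mu_n(B_\tau)>\tau^2\quad\text{for }1/n\le\tau\le1/2.
\end{equation}
Take $q_n$ from Lemma \ref{lin} with $x_0=0$. We may assume that $q_n\to q$. Since $v$ is smooth, for $r\le1/4$ we have
\begin{equation}\label{qn}
\int_{B_1}|Q_n-q_n|^4\le Cm_n^2,\qquad \limsup_{n\to\infty}\frac1{m_n}\int_{B_{2r}}|Q_n-q_n|^2\le Cr^5.
\end{equation}
Put $\omega(r)=\limsup_n\mu_n(B_r)$. We claim that, for $r\le1/4$ and $\kappa\in(0,1/2)$,
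\begin{equation}\label{cacc}
\omega(r)\le C\kappa\,\omega(2r)+C\kappa^{-1}r^3.
\end{equation}
Here and below, $C$ may depend on the sequence but not on $n$, $r$ or $\kappa$. With $\kappa$ fixed and small, \eqref{cacc} gives $r^{-3}\omega(r)\le\frac12(2r)^{-3}\omega(2r)+C$. Hence $\omega(2^{-j})\le C2^{-3j}$, which contradicts \eqref{nodecay}.

To prove \eqref{cacc}, choose $s=s_n\in(r,3r/2)$ by Fubini's theorem so that $Q_n\in W^{1,2}(\p B_s)$ and
\begin{gather*}
\int_{B_{s+\kappa r}\setminus B_s}e_n\le C\kappa\int_{B_{2r}}e_n,\qquad \int_{\p B_s}e_n\le\frac Cr\int_{B_{2r}}e_n,\\
\int_{\p B_s}|Q_n-q_n|^2\le\frac Cr\int_{B_{2r}}|Q_n-q_n|^2.
\end{gather*}
We construct a competitor $\tilde Q$ in $B_{s+\kappa r}$ in two steps.

\emph{Step 1: truncation.} Fix $M\ge1$ such that $|q_n|\le M/2$ and $f(Q)$ is comparable to $|Q|^4$ for $|Q|\ge M$. On $B_{s+\kappa r}\setminus B_s$, set
\[
\tilde Q=tQ_n,\qquad t=\eta+(1-\eta)\min\{1,M/|Q_n|\},\qquad \eta(x)=\frac{|x|-s}{\kappa r}.
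\]
Where $|Q_n|\le M$, nothing changes. Elsewhere $M\le|\tilde Q|\le|Q_n|$, so $f(\tilde Q)\le Cf(Q_n)$, and $|\na t|\le(\kappa r)^{-1}+M|\na Q_n|/|Q_n|^2$. At these points \eqref{W1} gives
\begin{align*}
W(\tilde Q,\na\tilde Q)&\le2W(tQ_n,\na Q_n)+C|Q_n|^4|\na t|^2\\
&\le CW(Q_n,\na Q_n)+C(\kappa r)^{-2}|Q_n-q_n|^4.
\end{align*}
By \eqref{qn}, the energy of $\tilde Q$ in the annulus is at most $C\kappa\int_{B_{2r}}e_n+o(m_n)$. On $\p B_s$ we now have
\[
|\tilde Q|\le M,\quad |\na\tilde Q|^2+f(\tilde Q)/L_n\le Ce_n,\quad |\tilde Q-q_n|\le|Q_n-q_n|,
\]
where the gradient is tangential.

\emph{Step 2: interpolation.} We use the construction of Luckhaus \cite{Lu}. Divide $\p B_s$ into cells that are uniformly bi-Lipschitz to squares of side $\kappa s$, by radially projecting a grid on a cube. By averaging over rotations, we can arrange that $\tilde Q$ restricts to a $W^{1,2}$ map on the union $\Gamma$ of the edges, and that
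\[
\int_\Gamma\phi\le\frac C{\kappa s}\int_{\p B_s}\phi\qquad\text{for }\phi=e_n\text{ and }\phi=|Q_n-q_n|^2.
\]
For fixed $r$ and $\kappa$, the one-dimensional Sobolev inequality then gives $\sup_\Gamma|\tilde Q-q_n|\to0$.

Set $\tilde Q=q_n$ in $B_{(1-\kappa)s}$. On each segment $\{\rho x:1-\kappa\le\rho\le1\}$, $x\in\Gamma$, interpolate linearly between $q_n$ and $\tilde Q(x)$. We do this in the chart $\Phi$ if $q\in S_*$, and in $S_0$ otherwise. In both cases $f\le C(f(q_n)+f(\tilde Q(x)))$ along the segment. Since $f(q_n)\le CL_nm_n$, the integral of $|\na\tilde Q|^2+f(\tilde Q)/L_n$ over the resulting walls is at most
\[
C\kappa s\int_\Gamma\big(e_n+(\kappa s)^{-2}|Q_n-q_n|^2+m_n\big).
\]

The walls divide the shell $B_s\setminus B_{(1-\kappa)s}$ into cells that are uniformly bi-Lipschitz to balls of radius $\kappa s$. Extend $\tilde Q$ into each cell homogeneously of degree zero. All values are uniformly bounded, so $W(\tilde Q,\na\tilde Q)\le C|\na\tilde Q|^2$. The energy in a cell is therefore at most $C\kappa s$ times the integral of $|\na\tilde Q|^2+f(\tilde Q)/L_n$ over its boundary. Summing over the cells,
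\[
E_{L_n}(\tilde Q;B_s)\le C\kappa s\int_{\p B_s}e_n+\frac C{\kappa s}\int_{\p B_s}|Q_n-q_n|^2+Cr^3m_n.
\]
Minimality of $Q_n$, the choice of $s$ and \eqref{qn} now give \eqref{cacc}.
\end{proof}

\begin{lemma}\label{epsmin}
There are $\delta_2,M_0>0$ with the following property. If $L\le r^2$, $Q$ is a minimizer in $B_{2r}(x_0)$ and $E_L(Q;B_{2r}(x_0))\le\delta_2r$, then $Q$ is smooth with $|Q|\le M_0$ in $B_r(x_0)$, and $e_L(Q)\le64r^{-2}$ in $B_{r/4}(x_0)$.
\end{lemma}

\begin{proof}
Choose $M_0$ so that $|Q_{x,r}|\le M_0-1$ whenever the mean of $f(Q)$ over $B_r(x)$ is at most $1$. For $x\in B_r(x_0)$ we have $\theta(x,r)\le\delta_2$, and this mean is at most $C\delta_2$ because $L\le r^2$.

For small $\delta_2$ we can iterate Lemma \ref{decay}, starting from $r_0=r$. It gives radii $r_{j+1}\in[\tau_0r_j,r_j/2]$ with $\theta(x,r_j)\le\delta_2r_j/r$. The means stay bounded by $M_0$ during the iteration, since Poincar\'e's inequality gives $|Q_{x,r_{j+1}}-Q_{x,r_j}|\le C(2^{-j}\delta_2)^{1/2}$. Thus
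\begin{equation}\label{morrey}
\theta(x,\rho)\le C\delta_2\,\rho/r\qquad(x\in B_r(x_0),\ 0<\rho\le r).
\end{equation}
By Morrey's lemma, $Q$ is continuous in $B_r(x_0)$, and $|Q|\le M_0$ there. So $Q$ is a weak solution of \eqref{EL} in that ball, hence smooth. After the modification \eqref{cut}, Lemma \ref{reg} applies.

Let $x_1$ maximize $(r/2-|x-x_0|)^2e_L(Q)(x)$ over $\overline B_{r/2}(x_0)$. Suppose that the maximum is at least $4$, and put $\rho=e_L(Q)(x_1)^{-1/2}$. Then $e_L(Q)\le4\rho^{-2}$ in $B_\rho(x_1)$. Lemma \ref{reg} and \eqref{morrey} give $1\le C\theta(x_1,\rho)\le C\delta_2$, which is false for small $\delta_2$. Hence the maximum is less than $4$.
\end{proof}

Now we prove Theorem \ref{T1}.

\begin{proof}
Take $Q_*$ from Lemma \ref{strong}, and set
\[
Z=\Big\{x\in\Omega:\liminf_{r\to0}r^{-1}E(Q_*;B_r(x))>0\Big\}.
\]
Since $W(Q_*,\na Q_*)\in L^1$, we have $\Hs(Z)=0$ \cite[\S2.4.3]{EG}. If $x_0\notin Z$, there is $r>0$ with $E(Q_*;B_{2r}(x_0))<\delta_2r$. By Lemma \ref{strong}, the hypotheses of Lemma \ref{epsmin} hold for $Q_L$ when $L$ is small. Lemma \ref{reg} then bounds all derivatives of $Q_L$ near $x_0$, uniformly in $L$, and gives $f(Q_L)\le CL^2$. This proves \eqref{conv} near $x_0$, and $Q_*$ is smooth there. Conversely, a point near which $Q_*$ is smooth is not in $Z$. Thus $Z=\Sigma_*$, and a covering argument completes the proof.
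\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The expression $N=\p_jQ_{ik}\p_kQ_{ij}-\p_jQ_{ij}\p_kQ_{ik}$ is a null Lagrangian, so $\int_\Omega N$ is constant on $W^{1,2}_{Q_0}$. Adding a multiple of $N$ to $W$ does not change the minimizers.

(i) In this way we can replace $(L_2,L_3)$ by any pair $(L_2',L_3')$ with the same sum. By \cite{LMT,DG}, the first three terms of \eqref{fE1} then form a positive definite quadratic form if
\[
-\tilde L_1<L_3'<2\tilde L_1,\qquad \tilde L_1+\tfrac53L_2'+\tfrac16L_3'>0.
\]
For $L_3'=-\tilde L_1+\varepsilon$, the last expression equals $\frac56(3\tilde L_1+2(L_2+L_3))-\frac32\varepsilon$. So under \eqref{range} we obtain a quartic density satisfying \eqref{W0}, and Theorem \ref{T1} applies.

Conversely, for $H,\bar Q\in S_0$ and $\xi\in S^2$,
\[
2f_{E,1}(\bar Q,H\otimes\xi)=\tilde L_1|H|^2+(L_2+L_3)|H\xi|^2+\frac{3L_4}{s_+}|\bar Q\xi|^2|H|^2.
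\]
If a quantity in \eqref{range} is negative, this expression can be made negative. In the three respective cases, take $|\bar Q\xi|$ large; take $\bar Q=0$ and $H\xi=0$; or take $\bar Q=0$ and $H=\xi\otimes\xi-\frac13I$. Modify $Q_0$ so that it equals $\bar Q$ in a ball, and add $\varepsilon\phi(x)\sin(j\,\xi\cdot x)H$, where $\phi\not\equiv0$ is smooth and supported in that ball. For small fixed $\varepsilon$, the energy tends to $-\infty$ as $j\to\infty$.

(ii) We use the representation from \cite{GNS}; see also \cite[Corollary 1]{FH}. Let $G=s_+^{-1}Q+\frac13I$ and $k=\min\{k_1,k_2,k_3\}$, and take the curl column by column. For $G=u\otimes u$ one has $|\na G|^2=2|\na u|^2$ and
\begin{gather*}
|G\div G|^2=(\div u)^2,\qquad |G\curl G|^2=(u\cdot\curl u)^2,\\
|(I-G)\div G|^2=|u\times\curl u|^2,\qquad N=s_+^2\big(\tr(\na u)^2-(\div u)^2\big).
\end{gather*}
The quartic density
\[
\frac k4|\na G|^2+\frac{k_1-k}2|G\div G|^2+\frac{k_2-k}2|G\curl G|^2+\frac{k_3-k}2|(I-G)\div G|^2
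\]
satisfies \eqref{W0}. After adding $(k_2+k_4-k)N/(2s_+^2)$, it equals \eqref{OF} on $S_*$.
\end{proof}

\section{The concentration set and proof of Theorem 2}

In this section we assume \eqref{W0} and \eqref{W2}. We use three standard facts.

\smallskip
(F1) If $\mu$ is a Radon measure and $\limsup_{r\to0}\mu(B_r(x))/(2r)\ge t$ at every point of a Borel set $X$, then $\mu\ge t\,\Hs\res X$ \cite[Theorem 2.56]{AFP}.

(F2) For a Borel set $X$ and a point $y$, we have $\int_0^\infty\#(X\cap\p B_t(y))\,dt\le\Hs(X)$ \cite[2.10.11]{Fe}.

(F3) The uncentered maximal function of $G\in L^1(\R)$ satisfies $|\{\mathcal MG>\ell\}|\le2\|G\|_{L^1}/\ell$. The constant is $2$ because every finite family of intervals has a subfamily with the same union that covers each point at most twice.

\begin{lemma}\label{conc}
Let $Q_n$ be smooth solutions of \eqref{EL} in a ball $U$, with parameters $L_n>0$, and let $0<m_n\to0$. Suppose that the measures $\mu_n=m_n^{-1}e_n\,dx$ have bounded mass and that
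\begin{equation}\label{lower}
\mu_n(B_r(x))\ge r\quad\text{whenever }\overline B_r(x)\subset U\text{ and }r^2e_n(x)\ge1.
\end{equation}
Then, up to a subsequence, $\mu_n\rightharpoonup\mu$ in $U$, and there is a relatively closed set $\Sigma\subset U$ with the following properties.

{\rm(i)} In $U\setminus\Sigma$, the functions $e_n/m_n$ converge locally uniformly to the density of $\mu$. In particular, if $x_n\to x\in U$ and $e_n(x_n)\ge1$, then $x\in\Sigma$.

{\rm(ii)} If $x\in\Sigma$, then $\sup_{B_r(x)}e_n\to\infty$ for every small $r>0$.

{\rm(iii)} Let $\Sigma'$ be relatively open and closed in $\Sigma$, let $y\in\Sigma'$ and $B_R(y)\subset U$. Then $n(t):=\#(\Sigma'\cap\p B_t(y))\ge2$ for a.e.\ $t\in(0,R)$, and for $0\le s<t\le R$,
\[
\mu\big(\Sigma'\cap\{s<|x-y|<t\}\big)\ge\frac12\int_s^tn(\rho)\,d\rho\ge t-s.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence for which Lemma \ref{lin} holds, $\mu_n\rightharpoonup\mu$ and $m_n^{-1}T_n\,dx\rightharpoonup\mathcal T$. Define
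\[
\Sigma=\{x\in U:\mu(\overline B_r(x))\ge r\ \text{ for all }0<r<\dist(x,\p U)\}.
\]
If $x\notin\Sigma$, there are $s<r$ with $\mu(\overline B_r(x))<s$. Then no point $y\in B_{r-s}(x)$ belongs to $\Sigma$. Moreover, for large $n$, \eqref{lower} gives $e_n(y)<s^{-2}$ at all these points. So $\Sigma$ is relatively closed, and (i) follows from Lemma \ref{lin}(ii).

If $e_n$ is bounded near $x$ along a subsequence, then Lemma \ref{reg} gives $\mu(\overline B_r(x))\le Cr^3$ for small $r$, so $x\notin\Sigma$. This proves (ii).

By (F1), $\mu\ge\frac12\Hs\res\Sigma$. In particular $\Sigma$ has Lebesgue measure zero, so
\[
\mu=g\,dx+\mu\res\Sigma,\qquad \mathcal T=T^0\,dx+\mathcal T\res\Sigma.
\]
Both $\mathcal T$ and $T^0$ are divergence free in $U$, hence so is $\mathcal T\res\Sigma$. Put $\mathcal T'=\mathcal T\res\Sigma'$ and $\mu'=\mu\res\Sigma'$. Near each point of $U$, the measure $\mathcal T'$ is either $\mathcal T\res\Sigma$ or zero. Together with \eqref{stress}, this gives
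\[
\div\mathcal T'=0,\qquad \tr\mathcal T'\ge\mu',\qquad |\mathcal T'|\le C_0\mu'.
\]
Let $\phi(t)=\mu'(\overline B_t(y))$. Since $g$ is locally bounded, $\phi(t)\ge t-Ct^3$ for small $t$. Hence $\phi(t)>0$ for all $t\in(0,R)$.

Suppose that $\phi$ is differentiable at $t$ and that $\Sigma'\cap\p B_t(y)\subset\{z\}$ for some point $z$. Test $\div\mathcal T'=0$ with $\chi_h(x)(x-z)$. Here $\chi_h\in C_0^\infty(B_{t+h}(y);[0,1])$ equals $1$ near $\overline B_t(y)$ and $|\na\chi_h|\le2/h$. We obtain
\[
\phi(t)\le2C_0\,\frac{\phi(t+h)-\phi(t)}h\,\sup\{|x-z|:x\in\Sigma',\ t\le|x-y|\le t+h\},
\]
with $\sup\emptyset=0$. As $\Sigma'$ is relatively closed in $U$, the supremum tends to zero as $h\to0$. This contradicts $\phi(t)>0$. Thus $n(t)\ge2$ almost everywhere. The inequality in (iii) follows from $\mu\ge\frac12\Hs\res\Sigma$ and (F2).
\end{proof}

Now we prove Theorem \ref{T2}.

\begin{proof}
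Given a smooth solution, call $B_r(x)$ \emph{bad} if $r^2e_L(Q)(x)\ge1$. If the theorem fails, there is a sequence of solutions $Q_n$, each smooth on the closure of a bad ball, such that the scaled energies $r^{-1}E_{L_n}(Q_n;B_r(x))$ of these balls tend to zero.

\emph{Step 1: an extremal ball.} For fixed $n$, the bad balls contained in the given one form a compact family, because $e_n$ is continuous and bounded. Choose one of them with the least scaled energy, and rescale it to $B_1$. Then
\[
e_n(0)\ge1,\qquad 0<m_n:=E_{L_n}(Q_n;B_1)\to0,
\]
and \eqref{lower} holds in $U=B_1$. Apply Lemma \ref{conc}. By (i), $0\in\Sigma$. We have $\mu(B_1)\le1$, while (iii) with $\Sigma'=\Sigma$ and $y=0$ gives $\mu(\Sigma)\ge1$. So equality holds throughout (iii), and
\begin{equation}\label{rigid}
\mu(B_1\setminus\Sigma)=0,\qquad \mu(\{s\le|x|\le t\})=t-s\quad(0<s<t<1).
\end{equation}
Moreover, almost every sphere $\p B_t$ meets $\Sigma$ in exactly two points.

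Fix $t_0\in(1/2,1)$ with $\Sigma\cap\p B_{t_0}=\{z_1,z_2\}$. Choose $0<\rho<1/(8C_0)$ so that the balls $\overline B_{3\rho}(z_i)$ are disjoint and contained in $B_1$. Then choose a closed interval $J\subset(1/2,1)$, centered at $t_0$, so short that the shell $\mathcal A=\{|x|\in J\}$ satisfies
\[
\Sigma\cap\mathcal A\subset B_\rho(z_1)\cup B_\rho(z_2).
\]
By \eqref{rigid} and Lemma \ref{conc}(i),
\begin{equation}\label{side}
e_n/m_n\to0\quad\text{uniformly on }\mathcal A\setminus(B_\rho(z_1)\cup B_\rho(z_2)).
\end{equation}

\emph{Step 2: each crossing carries a nonzero flux.} Let $\psi_i\in C_0^\infty(B_{2\rho}(z_i);[0,1])$ equal $1$ on $B_\rho(z_i)$, and let $\nu=x/|x|$. For $t\in J$ and $i=1,2$, define
\[
G_{i,n}(t)=\frac1{m_n}\int_{\p B_t}\psi_ie_n,\qquad F_{i,n}(t)=\frac1{m_n}\int_{\p B_t}\psi_iT_n\nu.
\]
Then $|F_{i,n}|\le C_0G_{i,n}$, and \eqref{rigid} gives
\begin{equation}\label{sumG}
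\int_J(G_{1,n}+G_{2,n})\le|J|+o(1).
\end{equation}
Since $\div T_n=0$, we have $F_{i,n}'(t)=m_n^{-1}\int_{\p B_t}T_n\na\psi_i$, which tends to zero uniformly by \eqref{side}. Along a subsequence, $F_{i,n}$ therefore converges uniformly on $J$ to a constant vector $F_i$. The total flux $\int_{\p B_t}T_n\nu$ vanishes, so $F_1+F_2=0$.

By \eqref{stress} and \eqref{side}, uniformly for $t\in J$,
\begin{align*}
\mu_n(B_t)&\le\frac1{m_n}\int_{B_t}\tr T_n=\frac1{m_n}\int_{\p B_t}x\cdot T_n\nu\\
&\le\sum_{i=1}^2\big(z_i\cdot F_{i,n}(t)+2C_0\rho\,G_{i,n}(t)\big)+o(1).
\end{align*}
Average over $J$, and use $\liminf_n\mu_n(B_t)\ge t$ and \eqref{sumG}. This yields
\[
\tfrac12<t_0\le(z_1-z_2)\cdot F_1+2C_0\rho<(z_1-z_2)\cdot F_1+\tfrac14.
\]
Hence $F_1=-F_2\ne0$. There is thus $\sigma\in(0,1/4)$ such that
\begin{equation}\label{Glow}
G_{i,n}\ge\sigma\quad\text{on }J,\quad\text{for }i=1,2\text{ and all large }n.
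\end{equation}

\emph{Step 3: the choice of a sphere.} By \eqref{sumG}, after relabeling and passing to a subsequence, $\int_JG_{1,n}\le(\frac12+o(1))|J|$. Apply (F3) to the nonnegative function $(G_{1,n}-\sigma)\mathbf 1_J$ at the level $\ell=1-\frac32\sigma$. Its maximal function exceeds $\ell$ on a set of measure at most
\[
\frac{1-2\sigma+o(1)}{1-\frac32\sigma}\,|J|.
\]
The factor in front of $|J|$ stays below a constant less than $1$. So we can choose $t_n$ outside this set, in a fixed compact subset of the interior of $J$. With $\gamma:=\ell+\sigma=1-\sigma/2<1$, we obtain
\begin{equation}\label{max}
\int_{J'}G_{1,n}\le\gamma|J'|\quad\text{for every interval $J'\subset J$ with endpoint $t_n$.}
\end{equation}

\emph{Step 4: the smallest scale on this sphere.} Let $\Gamma_n=\p B_{t_n}\cap\overline B_{2\rho}(z_1)$. Let $r_n$ be the largest $r\in(0,\rho]$ such that $e_n\le r^{-2}$ on $\{\dist(\cdot,\Gamma_n)\le r\}$. It exists because $Q_n$ is smooth.

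We have $\dist(\Gamma_n,\Sigma)\to0$. Otherwise \eqref{rigid} and Lemma \ref{conc}(i) would give $G_{1,n}(t_n)\to0$ along a subsequence, contrary to \eqref{Glow}. By Lemma \ref{conc}(ii), it follows that $r_n\to0$. The maximality of $r_n$ then provides points $x_n\in\Gamma_n$ and $y_n$ with
\[
|y_n-x_n|\le r_n,\qquad e_n(y_n)=r_n^{-2}.
\]
Along a subsequence, $x_n\to x_\infty$. By Lemma \ref{conc}(i), $x_\infty\in\Sigma$. Hence $x_\infty$ lies in the open ball $B_\rho(z_1)$, and it also lies in the interior of $\mathcal A$.

\emph{Step 5: the second blow-up.} Fix $R$ with $R>\gamma(R+1)$, and let $\hat U=B_{R+2}$. The maps $\hat Q_n(x)=Q_n(x_n+r_nx)$ solve \eqref{EL} in $\hat U$ with parameters $L_n/r_n^2$. Denote their energy densities by $\hat e_n$, and put $\hat\mu_n=m_n^{-1}\hat e_n\,dx$, with the same numbers $m_n$ as before. Then
\[
\hat\mu_n(X)=r_n^{-1}\mu_n(x_n+r_nX),
\]
so \eqref{lower} holds in $\hat U$. With $\xi=x_\infty/|x_\infty|$, we have
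\[
d_n(x):=\frac{|x_n+r_nx|-t_n}{r_n}\to\xi\cdot x\quad\text{uniformly in }\hat U.
\]
For large $n$, the ball $x_n+r_n\hat U$ lies in $\mathcal A\cap B_\rho(z_1)$, where $\psi_1=1$. So \eqref{max} gives, for either sign,
\[
\hat\mu_n(\hat U\cap\{0<\pm d_n<s\})\le\gamma s\qquad(0<s\le R+2).
\]
In particular the masses are bounded. Lemma \ref{conc} gives a limit $\hat\mu$ and a set $\hat\Sigma$, and
\begin{equation}\label{slab}
\hat\mu(\hat U\cap\{0<\pm\xi\cdot x<R+1\})\le\gamma(R+1).
\end{equation}

For large $n$, the definition of $r_n$ gives $\hat e_n\le1$ on $\hat U\cap\{|d_n|<1\}$. By Lemma \ref{conc}(ii), $\hat\Sigma$ does not meet $\{|\xi\cdot x|<1\}$. On the other hand, $\hat e_n=1$ at the points $(y_n-x_n)/r_n\in\overline B_1$. By Lemma \ref{conc}(i), a limit $y$ of these points belongs to $\hat\Sigma$. Thus $y=\pm\xi$.

With this choice of sign, $\Sigma'=\hat\Sigma\cap\{\pm\xi\cdot x>0\}$ is open and closed in $\hat\Sigma$, contains $y$, and satisfies
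\[
\Sigma'\cap B_R(y)\subset\hat U\cap\{0<\pm\xi\cdot x<R+1\}.
\]
Lemma \ref{conc}(iii) and \eqref{slab} give
\[
R\le\hat\mu(\Sigma'\cap B_R(y))\le\gamma(R+1).
\]
This contradicts the choice of $R$.
\end{proof}

\section{Proof of Theorem 3}

The following projection argument for divergence-free measures is known; see \cite{ADHR} for much more general results.

\begin{lemma}\label{proj}
Let $\mu\ge0$ and $\mathcal T$ be finite measures in $\Omega$, with $\mathcal T$ matrix valued, $\div\mathcal T=0$ and $\tr\mathcal T\ge\mu$. If the projections of a compact set $K\subset\Omega$ onto three orthogonal lines have length zero, then $\mu(K)=0$.
\end{lemma}

\begin{proof}
Use the three lines as coordinate axes, and let $K_i$ be the projections. Fix $i$. Choose $\phi_j\in C^1(\R)$ with $0\le\phi_j'\le1$, $\phi_j'\to\mathbf 1_{K_i}$ pointwise and $\phi_j\to0$ uniformly. Test the $i$-th row of $\div\mathcal T=0$ with $\psi(x)\phi_j(x_i)$, where $\psi\in C_0^\infty(\Omega)$, and let $j\to\infty$. This shows that the diagonal entry $\mathcal T_{ii}$ restricts to zero on $\{x_i\in K_i\}$, which contains $K$. Summing over $i$ gives $\mu(K)\le\tr\mathcal T(K)=0$.
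\end{proof}

Now we prove Theorem \ref{T3}.

\begin{proof}
The maps $Q_L$ are smooth. By \eqref{cut}, we may assume \eqref{W2}. Along a subsequence, $Q_L\rightharpoonup Q_*\in W^{1,2}(\Omega;S_*)$ and $e_L(Q_L)\,dx\rightharpoonup\mu$. With $\delta$ from Theorem \ref{T2}, define
\[
\Sigma=\{x\in\Omega:\mu(\overline B_r(x))\ge\delta r\ \text{ for all }0<r<\dist(x,\p\Omega)\}.
\]
We argue as at the beginning of the proof of Lemma \ref{conc}, with Theorem \ref{T2} in place of \eqref{lower}. It follows that $\Sigma$ is relatively closed and that $e_L(Q_L)$ is locally uniformly bounded in $\Omega\setminus\Sigma$. By (F1),
\begin{equation}\label{dens}
\mu\ge\frac\delta2\,\Hs\res\Sigma,
\end{equation}
so $\Hs(\Sigma)<\infty$. Lemma \ref{reg} gives \eqref{conv}, and also $f(Q_L)/L\to0$ locally uniformly in $\Omega\setminus\Sigma$. Hence $\mu=W(Q_*,\na Q_*)\,dx+\mu\res\Sigma$.

Next we derive \eqref{OFS}. Write $\mathcal E(Q)=-\p_kW_{p_k}(Q,\na Q)+W_Q(Q,\na Q)$. Since $f$ is invariant under rotations, $Df(Q)\cdot(XQ-QX)=0$ for every antisymmetric matrix $X$. By \eqref{EL},
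\[
\mathcal E(Q_L)\cdot(XQ_L-Q_LX)=0.
\]
By smooth convergence, $Q_*$ satisfies the same identity in $\Omega\setminus\Sigma$. The matrices $XQ_*-Q_*X$ span $T_{Q_*}S_*$, so $\Pi(Q_*)\mathcal E(Q_*)=0$ in $\Omega\setminus\Sigma$.

Let $\varphi\in C_0^\infty(\Omega;S_0)$. The compact set $\Sigma\cap\operatorname{supp}\varphi$ has finite length, hence zero $2$-capacity in $\R^3$ \cite[\S4.7.2]{EG}. So there are Lipschitz functions $0\le\chi_j\le1$ that vanish near this set, with $\chi_j\to1$ a.e.\ and $\na\chi_j\to0$ in $L^2$. The identity \eqref{OFS} holds for $Q_*$ with $\chi_j\varphi$ in place of $\varphi$. The term containing $\na\chi_j$ is bounded by $C\|\na Q_*\|_{L^2}\|\na\chi_j\|_{L^2}$, and the other integrands are dominated by $C(1+|\na Q_*|^2)$. Letting $j\to\infty$ proves (i).

Finally, let $\mathcal T$ be a weak limit of the stress tensors of $Q_L$. By \eqref{stress}, Lemma \ref{proj} applies to $\mu$ and $\mathcal T$. It shows that $\mu$ vanishes on compact sets of length zero, so $\mu\res\Sigma=\Theta\,\Hs\res\Sigma$. By \eqref{dens}, $\Theta\ge\delta/2$. This proves (iii).

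Let $K\subset\Sigma$ be compact and purely unrectifiable. By the Besicovitch-Federer theorem \cite[Theorem 18.1]{Ma}, its projection onto almost every line has length zero. In particular this holds for three mutually orthogonal lines. Lemma \ref{proj} gives $\mu(K)=0$, and \eqref{dens} gives $\Hs(K)=0$. Therefore $\Sigma$ is countably $1$-rectifiable, which completes the proof of (ii).
\end{proof}

\begin{remark}
In Theorems \ref{T1} and \ref{T3}, we have $L^{-1}Df(Q_L)=-\mathcal E(Q_L)\to-\mathcal E(Q_*)$ wherever the convergence is smooth. So the order $L$ in \eqref{conv} is exact at every such point with $\mathcal E(Q_*)\ne0$.
\end{remark}

\end{document}
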